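# All Bäcklund transformations of Ince's XII, XXXVIII and XLIX equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Bäcklund transformations between the equations I$_{12}$, I$_{38}$ and I$_{49}$ of Ince's list, for all parameter values at which the general solution is elliptic. The transformations may be algebraic of any degree, with arbitrary meromorphic coefficients in the independent variable. When the elliptic modulus varies with the energy, they are generated by birational symmetries, the group law, quadratic and cubic transformations, and two correspondences that connect continuous families of birationally inequivalent I$_{49}$ equations.

## 1. Introduction

Much of the theory of the six Painlevé equations rests on their Bäcklund transformations. Three of the solvable equations on Ince's list [1] are autonomous versions of P$_{III}$, P$_V$ and P$_{VI}$:

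$$
I_{12}:\quad y_{xx}=\frac{y_x^2}{y}+\mathcal Ay^3+\mathcal By^2+\mathcal C+\frac{\mathcal D}{y},\tag{1}
$$

$$
I_{38}:\quad y_{xx}=\Big(\frac1{2y}+\frac1{y-1}\Big)y_x^2+y(y-1)^2\Big(\mathcal A+\frac{\mathcal B}{y^2}+\frac{\mathcal C}{(y-1)^2}+\frac{\mathcal D}{(y-1)^3}\Big),\tag{2}
$$

$$
I_{49}:\quad y_{xx}=\Big(\frac1y+\frac1{y-1}+\frac1{y-\mathcal A}\Big)\frac{y_x^2}2+y(y-1)(y-\mathcal A)\Big(\mathcal B+\frac{\mathcal C}{y^2}+\frac{\mathcal D}{(y-1)^2}+\frac{\mathcal E}{(y-\mathcal A)^2}\Big).\tag{3}
$$

Alves, Aratyn, Gomes and Zimerman [2] gave polynomial Hamiltonians for I$_{38}$ and I$_{49}$, exhibited birational symmetries and computed relations among them. Symmetries of I$_{12}$ appear in [3, 4]. The phase spaces of autonomous Painlevé equations are known to be rational elliptic surfaces [5, 6], whose sections give further symmetries [7, 8].

We ask for a complete list, including transformations that are not birational. For the Painlevé equations the standard non-birational examples are the foldings [9], while the cubic transformation of [10] applies only to Picard's solutions. Eagles and Nagloo [11] recently proved that the classical list for P$_{II}$ is complete for all parameters. We know of no such result for (1)–(3).

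By a *Bäcklund transformation* we mean a substitution

$$
\tilde x=\varphi(x),\qquad \tilde y=G(y,y_x,x)
$$

that sends solutions of one equation to solutions of another and is locally invertible on generic initial data. Here $\varphi$ is holomorphic and nonconstant on a disc, and $G$ is algebraic over $\mathcal M(y,y_x)$, where $\mathcal M$ is the field of meromorphic functions on that disc. We call the transformation *birational* if $\tilde x=cx$ and the map of initial data is birational and independent of $x$.

For $\mathcal A=0,1$, equation (3) reduces to (2) with $\mathcal D=0$, so in (3) we assume $\mathcal A\ne0,1$. We leave out only the cases with elementary general solution. These are (2) with $\mathcal C=\mathcal D=0$, and (1) with $\mathcal{AD}=\mathcal{BC}=\mathcal{AC}^2-\mathcal B^2\mathcal D=0$.

Sections 2–4 construct the transformations, and Section 5 proves that there are no others. The birational and quadratic ones are autonomous forms of known transformations [9, 12]. We derive them because the proof needs them at all parameter values. The new results are the completeness theorem, the cubic transformations (15) and (22), and the correspondences (24) and (26).

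## 2. Reduction to a cubic and symmetries of I$_{12}$

Each equation has a first integral $h$. For a Hamiltonian quadratic in the momentum, as in [2], it is the energy. The equation then reads

$$
y_x^2=R(y)=Q(y)+hP(y)=a_4y^4+a_3y^3+a_2y^2+a_1y+a_0 ,\qquad \deg P\le3.
$$

We use the classical substitution $Z=2\sqrt{a_4}\,y_x+2a_4y^2+a_3y$. It is birational and gives

$$
Z_x^2=F(Z,h)=-4\det M,\qquad
M=\begin{pmatrix}a_4&a_3/2&-Z/2\\ a_3/2&Z+a_2&a_1/2\\ -Z/2&a_1/2&a_0\end{pmatrix}.\tag{4}
$$

This is immediate for $a_4=0$. Otherwise $(Z-2a_4y^2-a_3y)^2-4a_4R$ is a quadratic in $y$ that vanishes on solutions. Its discriminant is $16a_4F$ and its $y$-derivative is $-4\sqrt{a_4}Z_x$, which proves both claims. Note that $\mathbf p(y)^TM\mathbf p(y)=R(y)$ for $\mathbf p(y)=(y^2,y,1)^T$.

Write $F=Z^3+c_2Z^2+c_1Z+c_0$. Then $X=(Z+c_2/3)/4$ obeys

$$
X_x^2=4X^3-g_2(h)X-g_3(h),\qquad 12g_2=c_2^2-3c_1 .
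$$

We call $F$ *admissible* if it has total degree three in $(Z,h)$, its cubic part is not a cube, and $\Delta=g_2^3-27g_3^2\not\equiv0$. Equivalently, $\Delta\not\equiv0$, $\deg g_2\le2$ and $\deg g_3\le3$, with at least one equality. We shall see that the admissible cubics are exactly those that come from (1)–(3), up to the affine changes (6) below.

Let $\Lambda(h)$ be the period lattice and $\xi\in\mathbb C/\Lambda(h)$ the uniformizing coordinate, so that $\xi_x=1$. The group law gives two kinds of transformation of an equation into itself:

$$
\xi\mapsto\xi+k(h),\qquad\qquad (\xi,x)\mapsto(N\xi,Nx).\tag{5}
$$

Here $k(h)$ represents a point with coordinates algebraic in $h$, and $N$ is a nonzero integer.

**Birational transformations.** After rescaling $x$ we may take $c=1$. Rational first integrals are rational functions of $h$, so $\tilde h$ is a homography of $h$. On the generic curve the map is an isomorphism preserving $dx$. It is therefore a translation by a $\mathbb C(h)$-rational point followed by $\tilde X=X$, with $\tilde g_i(\tilde h)=g_i(h)$. Comparing poles shows that $\tilde h$ is affine in $h$. Up to translations and rescaling, the birational transformations are thus exactly the changes

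$$
\tilde Z=Z+\alpha h+\beta,\qquad \tilde h=\alpha'h+\beta',\qquad \tilde F(\tilde Z,\tilde h)=F(Z,h).\tag{6}
$$

The translations can also be listed. Mark the points of $y_x^2=R$ that lie over the roots of $P$ and over $y=\infty$. They are rational over $\mathbb C(h)$. The coordinate ring of their complement is a localization of $\mathbb C[y,y_x,1/P]$, so it is factorial and its class group is trivial. Hence, for all parameters, *the rational translations are generated by differences of marked points*.

The fibre at $h=\infty$ has Kodaira type $I_n^*$, with $n=6-\deg\Delta$. By the Shioda–Tate formula [8], the group of translations has rank $4-n$ minus the sum of the Milnor numbers of the affine curve $F=0$.

**Normal form of I$_{12}$.** Here $R=\mathcal Ay^4+2\mathcal By^3+hy^2-2\mathcal Cy-\mathcal D$. With $U=Z+h$, formula (4) gives

$$
F=(Z^2-J_1)U+J_2Z+J_3,\qquad J=\big(-4\mathcal{AD},\,-4\mathcal{BC},\,4(\mathcal{AC}^2-\mathcal B^2\mathcal D)\big).\tag{7}
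$$

This cubic is admissible exactly when $J\ne0$. Every such $J$ occurs: take $\mathcal A=\mathcal D=0$ if $J_1=J_3=0$, and $\mathcal A=1$ otherwise.

Conversely, suppose the cubic part of an admissible $F$ has a double factor. A unique linear change (6) turns it into $Z^2U$, and a unique shift of $Z$ removes the term $ZU$. If there is no term $U^2$, a unique shift of $U$ removes $Z^2$ and gives (7). So $J$ is a complete birational invariant of I$_{12}$ for $c=1$. The remaining case is treated in Section 3.

**Transformations of degree two and three.** We use the classical isogeny formulas [13, 14]. If $F$ has a linear factor, we move it to $Z=0$, and

$$
\tilde Z=Z+c_2+\frac{c_1}Z\qquad\text{gives}\qquad \tilde F=\tilde Z(\tilde Z^2-2c_2\tilde Z+c_2^2-4c_1).\tag{8}
$$

Repeating (8) gives the dual isogeny. If the linear factor lies over a double factor of the cubic part, then $\deg c_1<2$, and the factor $\tilde Z$ of $\tilde F$ lies over the simple one. Up to duality we therefore need only consider factors $U-U_0$ when the cubic part is $Z^2U$. For (7) such a factor forces $U_0=J_2=J_3=0$, and (8) gives

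$$
I_{12}\big(J=(J_1,0,0)\big)\longrightarrow I_{12}\big(J=(0,4J_1,0)\big).\tag{9}
$$

Next let $F=Z^3+h(Z+\varepsilon)^2$, where $\varepsilon=eh+f$ and $f\neq0$. The map

$$
\tilde Z=Z+\frac{4h}3+\frac{4h\varepsilon}Z+\frac{4h\varepsilon^2}{Z^2},\qquad \tilde h=-3h\tag{10}
$$

gives $\tilde F=\tilde Z^3-3h(\tilde Z+3\varepsilon-4h/9)^2$. This is a cubic of the same form with

$$
\tilde e=\tfrac4{27}-e,\qquad \tilde f=3f .\tag{11}
$$

The kernel points $(Z,Z_x)=(0,\pm\varepsilon\sqrt h)$ are not rational over $\mathbb C(h)$. So (10) is not a folding, that is, not a quotient by birational symmetries.

For $e=0$, a shift of $Z$ gives (7) with $J=(0,3f^2,-f^3)$. For $e\neq0$ we put $q=-f/e$, $H=h-q$ and $Z=Hy$, and obtain

$$
y_x^2=H\big(y^3+(y+e)^2\big)+q(y+e)^2 .\tag{12}
$$

The cubic that multiplies $H$ has distinct roots unless $e=4/27$.

## 3. Normal form for Ince's I$_{38}$ and its symmetries

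Set $w=y/(y-1)$ and

$$
t^2=-\mathcal D,\qquad \eta=\mathcal D/2-\mathcal C,\qquad \theta_0^2=-2\mathcal B,\qquad\theta_1^2=2\mathcal A.
$$

One integration of (2) gives

$$
w_x^2=t^2w^2(w-1)^2+\eta\,w(w-1)(2w-1)+\theta_1^2w+\theta_0^2(1-w)+hw(w-1).
$$

We evaluate $\det M$ in the basis $(1,0,0)^T,\mathbf p(0),\mathbf p(1)$. After replacing $Z$ by $Z+\eta$ and putting $V=Z+h-\theta_0^2-\theta_1^2$, we find

$$
F=(Z^2-\eta^2)V+t^2V^2+\theta_0^2(Z-\eta)^2+\theta_1^2(Z+\eta)^2-4t^2\theta_0^2\theta_1^2 .
$$

For $\mathcal D=0$ this is (7) with $J=(\mathcal C^2,-4\mathcal C(\mathcal A+\mathcal B),4\mathcal C^2(\mathcal A-\mathcal B))$. From now on we count that case as I$_{12}$ and assume $\mathcal D\ne0$. With $U=V-\eta^2/(2t^2)$ we get the autonomous $\sigma$-form [12] of P$_V$:

$$
4t^2F=(Z^2+2t^2U)^2-\prod_{k=1}^4(Z-\nu_k),\qquad \nu_{1,2}=-\eta\pm2t\theta_0,\quad \nu_{3,4}=\eta\pm2t\theta_1 .\tag{13}
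$$

All $\nu_k$ with $\sum\nu_k=0$ occur. So (13) is the general cubic $Z^2U+t^2U^2+\cdots$ without the terms $ZU$ and $U$. In the case left open in Section 2, a unique shift of $U$ produces this form.

Two I$_{38}$ equations are therefore birationally equivalent with $c=1$ exactly when they have the same $\mathcal D$ and the same unordered $\nu_k$. Here $n=1$, and the rank of the translation group is the number of distinct $\nu_k$ minus one.

The cubic (13) has a factor $U-U_0$ exactly when $\prod(Z-\nu_k)=(Z^2-\nu^2)^2$. In that case $F=(U-U_0)(Z^2+t^2(U+U_0))$ with $U_0=-\nu^2/(2t^2)$, and (8) gives

$$
I_{38}\big(\mathcal D;\ \nu,\nu,-\nu,-\nu\big)\longrightarrow I_{12}\big(J=(\mathcal D^2/4,\ 4\nu^2,\ -2\mathcal D\nu^2)\big).\tag{14}
$$

Now take $e=4/27$ in (12). The substitution $w=(9y+1)/(9y+4)$ yields

$$
w_x^2=\frac q{81}(w-1)^2(8w+1)^2-\frac H3\,w(w-1).
$$

We read off $t^2=64q/81$, $\eta=t^2/8$, $\theta_0=t/8$ and $\theta_1=0$, so that $f=3\mathcal D/16$. By (11), the map (10) is a cubic transformation

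$$
I_{38}\Big(\mathcal D;\ \nu=-\tfrac{\mathcal D}8(1,1,1,-3)\Big)\longrightarrow I_{12}\big(J=(0,3\tilde f^2,-\tilde f^3)\big),\qquad \tilde f=\tfrac{9}{16}\mathcal D.\tag{15}
$$

For example, it sends (2) with $(\mathcal A,\mathcal B,\mathcal C,\mathcal D)=(0,1,80,128)$ to (1) with $(0,72,-54,18)$.

In summary, I$_{38}$ is classified birationally by the symmetric group $W(A_3)$ acting on the $\nu_k$. On the two loci (14) and (15) it is related to I$_{12}$.

## 4. Normal form for Ince's I$_{49}$ and its symmetries

Write $A=\mathcal A$ and $P=y(y-1)(y-A)$, and let $\rho$ run over $0,1,A$. One integration of (3) gives

$$
R=P(y)\Big(h+\theta_\infty^2y+\sum_\rho\frac{\theta_\rho^2P'(\rho)}{y-\rho}\Big),\tag{16}
$$

where

$$
\theta_\infty^2=2\mathcal B,\qquad \theta_0^2=-\frac{2\mathcal C}A,\qquad \theta_1^2=\frac{2\mathcal D}{A-1},\qquad \theta_A^2=-\frac{2\mathcal E}{A(A-1)}.
$$

We put $\theta=(\theta_\infty,\theta_0,\theta_1,\theta_A)$ and

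$$
b=(\theta_\infty+\theta_0,\ \theta_\infty-\theta_0,\ \theta_1+\theta_A,\ \theta_1-\theta_A),\qquad p=b_1b_2b_3b_4.
$$

Let $\sigma_k$ be the elementary symmetric functions of $b_1^2,\dots,b_4^2$.

The vectors $\mathbf n_\rho=\mathbf p(\rho)/P'(\rho)$ and $\mathbf n_\infty=(-1,0,0)^T$ sum to zero, and $M$ takes the values $\theta_\rho^2$ and $\theta_\infty^2$ on them. Consider the matrix of $M$ in the basis $\mathbf n_\infty+\mathbf n_\rho$. Its diagonal entries $s_1,s_2,s_3$ have the form $(Z-\rho h)/P'(\rho)+\text{const}$, and their sum is $\sigma_1/2$. The off-diagonal entries opposite to them are

$$
\tfrac14(b_1^2+b_2^2-b_3^2-b_4^2),\qquad \tfrac12(b_1b_2+b_3b_4),\qquad \tfrac12(b_1b_2-b_3b_4).
$$

The determinant of this basis has square $4/(A^2(A-1)^2)$. With $s=s_1$ and $r=s_2-s_3$, expanding the determinant of the matrix gives

$$
F=-\tfrac14A^2(A-1)^2\big(s^3-sr^2-2pr-\sigma_1s^2+\sigma_2s-\sigma_3\big).\tag{17}
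$$

After shifts of $Z$ and $h$ we have

$$
Z=As,\qquad (A-1)r=2h-(A+1)s.\tag{18}
$$

This is the autonomous $\sigma$-form of P$_{VI}$. Its cubic part is $Z(Z-h)(Z-Ah)$, so $n=0$. The curve $F=0$ is smooth when the $b_k^2$ are distinct, and the translations then have rank four.

Conversely, take an admissible cubic whose cubic part has three distinct factors, and order them. A unique linear change (6) gives the cubic part above, and unique shifts of $s$ and $r$ remove the terms $r^2$ and $sr$. The result is (17), in which $\sigma_1,\sigma_2,\sigma_3,p$ are arbitrary. The six orderings are realized by composing $y\mapsto1-y$ and $y\mapsto y/A$, which send $(A;\theta)$ to

$$
(1-A;\ \theta_\infty,\theta_1,\theta_0,\theta_A)\qquad\text{and}\qquad(1/A;\ A\theta_\infty,A\theta_0,A\theta_A,A\theta_1).\tag{19}
$$

Two I$_{49}$ equations are therefore birationally equivalent with $c=1$ exactly when, after applying (19), they have the same $A$ and their vectors $b$ lie in one $W(D_4)$-orbit. That is, the $b_k$ agree up to order and an even number of sign changes. The I$_{49}$ symmetries in [2] act on the unknown function by homographies, so they do not include Okamoto's exchange $b_2\leftrightarrow b_3$.

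**Quadratic transformation.** If (17) has a linear factor, then by (19) we may take it to be $s-s_0$. This forces $s_0=p=\sigma_3=0$, so two of the $b_k$ vanish. Using $W(D_4)$ we may assume $\theta=(\alpha,\alpha,\beta,\beta)$.

The involution $y\mapsto A/y$ now preserves the equation, so it is a translation of order two. For generic $\alpha,\beta$ the only linear factor is $s$. By continuity the involution corresponds to this factor for all $\alpha,\beta$. Its invariant $Y=y+A/y$ satisfies

$$
Y_x^2=(Y^2-4A)(Y-1-A)\Big(h+\alpha^2Y+\frac{\beta^2(A-1)^2}{Y-1-A}\Big).
$$

With $A=k^2$ and $\tilde y=(Y+2k)/(4k)$ we obtain the Landen transformation

$$
(k^2;\ \alpha,\alpha,\beta,\beta)\longrightarrow\Big(\frac{(1+k)^2}{4k};\ 4k\alpha,\,0,\,0,\,4k\beta\Big).\tag{20}
$$

**Cubic transformation.** Put $u=2m+1$ and $v=m^2+m+1$, and consider the parameters

$$
A=\frac{m^3(m+2)}{2m+1},\qquad \theta=\kappa\,(0,\ m-1,\ m+2,\ -2m-1),\tag{21}
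$$

with $\kappa v\ne0$ and $A\neq0,1,\infty$. Comparing values at $y=0,1,A$ shows that

$$
R=hP+\frac{\kappa^2(m-1)^2(m+2)^2}{u^2}(uvy-m^3)^2,\qquad P=\Big(y+\frac{m^2}u\Big)^3-\frac{(uvy-m^3)^2}{u^3}.
$$

Replacing $y$ by $-(v^2y+m^2)/u$ gives (12) with

$$
e=\frac{m^2(m+1)^2}{v^3},\qquad q=\kappa^2(m-1)^2(m+2)^2v^2 .
$$

Every pair $e\ne0,4/27$ and $q\ne0$ arises in this way. Since $27v^3(4/27-e)=(m-1)^2(m+2)^2u^2$, the rule (11) becomes

$$
\tilde m=-\frac{m+2}{2m+1},\qquad\tilde\kappa=\frac{(2m+1)^3}3\,\kappa .\tag{22}
$$

Thus (10) maps the family (21) into itself. The pair $A$, $\tilde A=m(m+2)^3/(2m+1)^3$ is Jacobi's parametrization of the modular equation of degree three.

**Harmonic correspondence.** For $A=-1$, equations (17) and (18) give

$$
F=Z^3+\sigma_1Z^2+(\sigma_2-h^2)Z+\sigma_3-2ph,\qquad
16g_3+\tfrac43\sigma_1g_2=\tfrac1{27}\sigma_1^3-\sigma_3+2ph .\tag{23}
$$

Here $g_2$ is an even quadratic in $h$. So the point $(g_2,g_3)$ moves on a line exactly when $p=0$, and this line determines $\sigma_1$ and $\sigma_3$. Any two equations with $A=-1$, $p=0$ and the same $\sigma_1,\sigma_3$ are related by

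$$
\tilde Z=Z,\qquad \tilde h^2-\tilde\sigma_2=h^2-\sigma_2 ,\tag{24}
$$

whatever the values of $\sigma_2$ and $\tilde\sigma_2$.

**Equianharmonic correspondence.** From (17) and (18),

$$
12g_2=(A^2-A+1)h^2-\tfrac12(A+1)(A-1)^2\sigma_1h+\text{const}.
$$

So $g_2$ is constant exactly when

$$
A^2-A+1=0,\qquad \sigma_1=2\big(\theta_\infty^2+\theta_0^2+\theta_1^2+\theta_A^2\big)=0,\tag{25}
$$

and then $16g_2=(1-A)\sigma_2-2(1+A)p$. In this case $X_{xx}=6X^2-g_2/2$. A rescaling of $x$ makes any two nonzero values of $g_2$ equal. Hence any two equations (25) with $g_2\ne0$ are related by

$$
\tilde X=X,\qquad \tilde g_3(\tilde h)=g_3(h).\tag{26}
$$

**Constant modulus.** The invariant $j=1728g_2^3/\Delta$ has a pole at $h=\infty$ for I$_{12}$ and I$_{38}$, so only I$_{49}$ can have constant modulus. This requires that $g_2\equiv0$, or $g_3\equiv0$, or that $F$ be homogeneous after a shift. Up to (19), the three cases are:

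- (25) with $(1-A)\sigma_2=2(1+A)p$;
- $A=-1$ with $p=\sigma_1=\sigma_3=0$;
- $\theta=0$.

In these cases $\Lambda(h)=\Lambda_0/\mu(h)$ with $\mu$ algebraic and nonconstant. The variable $\zeta=\mu\xi\in\mathbb C/\Lambda_0$ then obeys $\zeta_{xx}=0$.

## 5. Completing the list of Bäcklund transformations

**Theorem.** *Consider two of the equations (1)–(3) with elliptic general solution. Every Bäcklund transformation between them has $\tilde x=cx+\mathrm{const}$. If one exists, the modulus is constant for both equations or for neither.*

*(i) If the modulus varies, the transformation does not depend on $x$. For a suitable choice of branches it is a composite of the following maps and their inverses:*

- *birational transformations and the maps (5);*
- *the quadratic transformations (9), (14), (20);*
- *the cubic transformations (15), (22);*
- *at most one of the correspondences (24), (26).*

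*(ii) If the modulus is constant, the transformations are exactly $\tilde\zeta=\lambda_0\zeta+\beta x+k(h)$. Here $\beta$ is constant, $\lambda_0\Lambda_0$ is commensurable with $\tilde\Lambda_0$, and $k(h)$ represents an algebraic point. In particular, one exists exactly when the two curves are isogenous.*

We prove this in five steps.

**Step 1. Points with an algebraic logarithm.** Let $\psi(h)$ be an algebraic function such that the point $\xi=\psi(h)$ has algebraic coordinates. We claim that $\psi=0$ if the modulus varies, and that $\mu\psi$ is constant otherwise.

Choose a finite cover $\Sigma$ of the $h$-line, with finitely many points removed, on which the family is smooth and $\psi$ (and $\mu$) are regular. For each $N$ the point $\xi=\psi/N$ is single-valued on $\Sigma$ and algebraic, so it is rational over $\mathbb C(\Sigma)$.

If the modulus varies, such points form a finitely generated group by the Lang–Néron theorem [15]. Each point $\psi/N$ is divisible by every integer in that group, so it is zero. Hence $\psi/N\in\Lambda(h)$ for all $N$, and $\psi=0$.

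If the modulus is constant, $\mu\psi$ defines a map $\Sigma\to\mathbb C/\Lambda_0$ whose degree is divisible by every $N^2$. This map is therefore constant.

**Step 2. Reduction to lattices.** Let $I$ be a first integral that is algebraic over $\mathcal M(h,Z)$. If $I$ depended on $\xi$, a generic level set would give solutions $Z(h,x)$ algebraic in $h$ for fixed $x$. The difference of the points at two times $x_1\neq x_2$ would be the algebraic point $\xi=x_1-x_2$, contrary to Step 1. So $I$ is an algebraic function of $h$ alone.

A Bäcklund transformation thus has $\tilde h=\gamma(h)$, with $\gamma$ algebraic and nonconstant. It also satisfies $(\partial_\xi+\partial_x)\tilde\xi=\varphi'(x)$. The derivative

$$
\partial_\xi\tilde\xi=\frac{Z_x}{\tilde Z_{\tilde x}}\,\partial_Z\tilde Z
$$

is therefore a first integral. It is algebraic over $\mathcal M(h,Z)$, so it equals a nonzero algebraic function $\lambda(h)$. Hence

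$$
\tilde\xi=\lambda(h)(\xi-x)+\varphi(x)+k(h).\tag{27}
$$

For fixed generic $h$ and $x$ this map is finitely valued, so $\lambda\Lambda(h)$ and $\tilde\Lambda(\gamma(h))$ are commensurable. There are only countably many rational matrices, so one relation between their bases holds identically in $h$. In particular, both moduli are constant or neither is.

Apply (27) to a generic algebraic point at two times, and subtract. Step 1 then applies, on the second curve, to

$$
\psi=\varphi(x_1)-\varphi(x_2)-\lambda(h)(x_1-x_2).
$$

Suppose the modulus is constant. Commensurability gives $\lambda=\lambda_0\mu/\tilde\mu$ with $\lambda_0$ constant, and $\tilde\mu\psi$ is independent of $h$. Differentiating in $h$ shows that $\varphi$ is affine, with some slope $c$, and that $c\tilde\mu=\lambda_0\mu+\beta$. Then (27) takes the form stated in (ii). The converse follows from the addition theorem.

From now on the modulus varies. Then $\psi=0$, so $\lambda=c$ is constant, $\varphi$ is affine, and (27) does not depend on $x$. After a rescaling and a translation (5) we have

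$$
\tilde\xi=\xi,\qquad \mathbb Q\tilde\Lambda(\gamma(h))=\mathbb Q\Lambda(h).\tag{28}
$$

By analytic continuation, the lattice relation holds on every branch of $\gamma$, with the same indices.

**Step 3. Behaviour at $h=\infty$.** Put $\|\Lambda\|=\max(|g_2|^{1/4},|g_3|^{1/6})$. The Eisenstein series $E_4$ and $E_6$ are bounded on the fundamental domain and have no common zero there or at the cusp. So $\|\Lambda\|$ is comparable, with absolute constants, to the inverse length of a shortest period. It therefore changes by a bounded factor between lattices that are commensurable with bounded indices.

For an admissible cubic, $\|\Lambda(h)\|$ is bounded on bounded sets and is $\asymp|h|^{1/2}$ at infinity. Hence every branch of $\gamma$ is bounded on bounded sets, and $|\gamma(h)|\asymp|h|$ at infinity.

The lattice $h^{1/2}\Lambda(h)$ has invariants $h^{-2}g_2$ and $h^{-3}g_3$. These define a family that is smooth ($n=0$) or nodal ($n>0$) at infinity. So $\Lambda(h)$ has a basis for which

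$$
h^{1/2}\omega_1\quad\text{and}\quad \frac{\omega_2}{\omega_1}+\frac n{2\pi i}\log h\tag{29}
$$

are holomorphic at infinity, the first being nonzero there. In particular $\omega_1^2$ is a local coordinate at infinity.

By (28), $\tilde\omega_1(\gamma(h))$ is a rational combination of $\omega_1$ and $\omega_2$. It is $\asymp|h|^{-1/2}$, so $\omega_2$ cannot occur in it if $n>0$. In either case its square is holomorphic at infinity, with a simple zero. Every branch of $\gamma$ is thus meromorphic at infinity, with a simple pole.

Let $S$ be the set of germs at infinity of algebraic functions $\chi$ with $\mathbb Q\Lambda(\chi(h))=\mathbb Q\Lambda(h)$. By the above, $S$ is a group under composition. We claim that *$S$ has order $d\le3$*.

For $\chi\in S$ write $\omega(\chi(h))=g\,\omega(h)$, where $\omega=(\omega_1,\omega_2)^T$ and $g\in GL_2(\mathbb Q)$. Let $\ell=\lim(h/\chi(h))^{1/2}$.

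If $n>0$, then $g$ is triangular and $\omega_1\circ\chi=\ell\omega_1$, so $\ell\in\mathbb Q$. Comparing the logarithmic and constant terms in (29) gives $\log \ell^2\in2\pi i\mathbb Q$. Hence $\ell^2=1$. Since $\omega_1^2$ is a local coordinate, $\chi$ is the identity.

If $n=0$, let $\omega^0=\lim h^{1/2}\omega$. Then $g\omega^0=\ell\omega^0$ and, because $g$ is real, $g\bar\omega^0=\bar\ell\bar\omega^0$. Write $\omega=\omega^+\omega^0+\omega^-\bar\omega^0$ with scalar functions $\omega^\pm$. Then

$$
\omega^+\circ\chi=\ell\,\omega^+,\qquad \omega^-\circ\chi=\bar\ell\,\omega^- .
$$

Here $\omega^+\sim h^{-1/2}$. Since the modulus varies, $\omega^-\not\equiv0$, so $\omega^-\sim\text{const}\cdot h^{-1/2-N}$ for some integer $N\ge1$. Therefore $\bar\ell=\ell^{2N+1}$, and $\ell$ is a root of unity.

As an eigenvalue of a rational $2\times2$ matrix, $\ell$ has order $1,2,3,4$ or $6$. In the local coordinate $(\omega^+)^2$ the germ $\chi$ is multiplication by $\ell^2$. So $S$ is a subgroup of $\mathbb C^*$ whose elements have order at most three. This proves the claim.

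**Step 4. A common quotient.** Let $\tilde S$, of order $d$, be the group of the second equation, and put

$$
\tilde L=\prod_{\chi\in\tilde S}\chi,\qquad L=\tilde L\circ\gamma .
$$

Together with any germ, $\tilde S$ contains all other branches at infinity of the same algebraic function. So $\tilde L$ is single-valued, and by Step 3 it is a polynomial of degree $d$. Near infinity its fibres are the orbits of $\tilde S$.

Two branches of $\gamma$ differ by an element of $\tilde S$. Hence $L$ is also single-valued and is a polynomial of degree $d$. Its fibres near infinity are the orbits of $\gamma^{-1}\tilde S\gamma$.

For large $z$, all the lattices in the sum

$$
\Lambda_*(z)=\sum_{L(h)=z}\Lambda(h)+\sum_{\tilde L(\tilde h)=z}\tilde\Lambda(\tilde h)
$$

are therefore commensurable. By analytic continuation this holds, with the same indices, for all $z$ outside a finite set.

The invariants $g_2^*,g_3^*$ of the lattice $\Lambda_*(z)$ are single-valued and holomorphic. They are bounded on bounded sets, and $\|\Lambda_*(z)\|\asymp|z|^{1/(2d)}$ at infinity. So they are polynomials with

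$$
\max\big(\tfrac14\deg g_2^*,\ \tfrac16\deg g_3^*\big)=\frac1{2d}.\tag{30}
$$

The families $\Lambda_*(L(h))$ and $\Lambda_*(\tilde L(\tilde h))$ are thus admissible. By Sections 2–4 they belong to equations of our list. The map (28) factors into three parts:

1. the isogeny given by $\Lambda(h)\subset\Lambda_*(L(h))$;
2. the correspondence $L(h)=\tilde L(\tilde h)$, $\tilde X=X$;
3. the inverse of the isogeny given by $\tilde\Lambda(\tilde h)\subset\Lambda_*(\tilde L(\tilde h))$.

For $d=1$ the middle part is birational.

For $d=2$, (30) shows that $g_2^*$ is linear and $g_3^*$ is at most linear. Both intermediate families then have $j(\infty)=1728$, so they are I$_{49}$ equations that can be taken with $A=-1$. Their points $(g_2,g_3)$ move on the same line. By (23), the middle part is (24).

For $d=3$, (30) shows that $g_2^*$ is constant, and the middle part is (26).

**Step 5. The isogenies.** Up to a rescaling and a multiplication (5), each of the two isogenies has a cyclic kernel defined over $\mathbb C(h)$. Let $N>1$ be its order. The map $j(h)$ is nonconstant of degree at most six, and it factors through the modular curve $X_0(N)$. That curve has degree $N\prod(1+1/\wp)$ over the $j$-line, the product being over the primes $\wp$ dividing $N$ [16]. Hence $N\le5$.

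For $N=5$ the $h$-line would be $X_0(5)$ and $j$ would have degree six. Then $g_2^3$ and $g_3^2$ are coprime as binary sextics, so all zeros of $j-1728$ have even order. But $j-1728$ has simple zeros at the two elliptic points of order two of $X_0(5)$ [16]. So $N\le4$, and the case $N=4$ is a composite of two isogenies of degree two.

For $N=2$ or $3$, the $Z$-coordinate of a nonzero kernel point lies in $\mathbb C(h)$. It is a root of $F$ or of

$$
3Z^4+4c_2Z^3+6c_1Z^2+12c_0Z+4c_0c_2-c_1^2 ,
$$

respectively. Since $\deg c_i\le 3-i$, it is a polynomial of degree at most one, and we move it to $Z=0$ by (6).

For $N=2$ we have (8). Sections 2–4 showed that this gives (9), (14), (20) or their duals.

For $N=3$ we have $c_1^2=4c_0c_2$. If $c_2=0$, then $c_1=0$ and the modulus is constant. If $c_2$ is a nonzero constant, then $\deg c_1\le1$ and $F$ is not admissible. So we may take $c_2=h$. Then $h$ divides $c_1$, and $F=Z^3+h(Z+eh+f)^2$, with $f\ne0$ because the modulus varies. The isogeny is (10), which is (15), its dual, or (22). This completes the proof. $\square$

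**Corollary.** *Call two equations equivalent if a Bäcklund transformation relates them. Birational classes below allow rescaling of $x$.*

*(a) I$_{49}$ with $\mathcal A\ne0,1$ is never equivalent to I$_{38}$ or I$_{12}$.*

*(b) Two I$_{38}$ equations with $\mathcal D\ne0$ are equivalent only if they are birationally equivalent.*

*(c) An equivalence class with varying modulus contains infinitely many birational classes if it meets the family $A=-1$, $p=0$ or the family (25). Otherwise it contains at most four.*

*Proof.* Part (a) is read off the list in the theorem.

In (b) we have $d=1$, so up to rescaling the two equations are related by a cyclic isogeny over $\mathbb C(h)$, of degree at most four. Degrees two and three lead to I$_{12}$. Degree four passes through a cubic (7) with three linear factors, which forces $J_2=J_3=0$. By (14), both equations then have $\nu=0$, and they differ by a rescaling.

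In (c), a birational class is a finite union of lines in $\theta$-space. The correspondences (24) and (26) connect infinitely many such lines. If neither family is met, then $d=1$, and all members of the class are related by cyclic isogenies of degree at most four. An isogeny of degree three excludes all others, since otherwise a cyclic isogeny of degree six or nine would exist. The isogenies of degree two form a tree of valency at most three with no path of length three. Such a tree has at most four vertices. $\square$

## 6. Conclusions

We have found all Bäcklund transformations among I$_{12}$, I$_{38}$ and I$_{49}$ outside their elementary cases. For generic parameters there are only the birational transformations, which contain the symmetries of [2], and those that come from the group law.

At special parameters the autonomous equations have more than birational maps and foldings. A cubic transformation connects I$_{38}$ with I$_{12}$ and acts on the two-parameter family (21) of I$_{49}$ equations. At harmonic and equianharmonic values of $\mathcal A$, the parameters of I$_{49}$ can be changed continuously by algebraic transformations. In particular, all equations (25) with $g_2\neq0$ are equivalent to one another and to $X_{xx}=6X^2+\tfrac12$.
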